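# Supersymmetric Bolts with arbitrary masses and fluxes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $N$ partition function of ABJM theory on a degree $p$ circle bundle over a Riemann surface $\Sigma_g$ is known for general flavor holonomies, masses and fluxes. For $p\neq0$ the dual Bolt geometries have been available only in minimal supergravity, where these parameters are frozen. Equivariant localization reproduces the general answer, but assumes that the solutions exist. We prove that they do. In the STU model we obtain smooth 1/4-BPS Bolts for every genus, degree and allowed flux, with holonomies and masses prescribed independently in an explicit domain, whenever the circle is small enough. An example shows that a bound on the circle is necessary. The construction works for a general prepotential. We also give closed-form 1/2-BPS Bolts, which include saddles for the generalized superconformal index in every flux sector.

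## 1 Introduction

A holographic derivation of black hole entropy compares a supersymmetric partition function with the action of a bulk saddle point. For magnetic AdS$_4$ black holes the partition function is the twisted index on $S^1\times\Sigma_g$ [1]. It is the case $p=0$ of the partition function on $\mathcal M_{g,p}$, the circle bundle of degree $p$ over $\Sigma_g$ [2]. For ABJM theory, Toldo and Willett [3] found the large $N$ saddle

$$
\log Z=\frac{2\pi N^{3/2}}{3}\sqrt{2k\,u^0u^1u^2u^3}\,\Big(-2p+\sum_I\frac{\mathfrak n^I}{u^I}\Big),\qquad \sum_Iu^I=1,\quad \sum_I\mathfrak n^I=p+2(g-1). \tag{1.1}
$$

The $u^I$ combine flavor holonomies and masses, and the $\mathfrak n^I$ are integer fluxes. In [3] and in Toldo's review [4], this formula is matched with Bolt solutions of minimal gauged supergravity, extending [5]. That match covers the single point $u^I=1/4$ with equal fluxes, and so requires $p+2(g-1)\equiv0 \bmod 4$.

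Since then the field theory result has been extended to all orders in $1/N$ [6]. In gravity, Benetti Genolini, Gauntlett, Jiao, Lüscher and Sparks derived (1.1) by equivariant localization, assuming that suitable solutions of the STU model exist [7, 8]. The 2026 review [9] still describes these solutions as unknown. The closest construction is that of Bobev, Charles and Min for $p=0$ [10], who found special analytic families and treated the general case by expansions and numerics. There are also orbifold Bolts in the minimal theory [11], and Lorentzian NUT-charged black holes with scalars [12–14].

In this paper we prove the missing existence statement. Theorem 1, in Sec. 2, constructs Bolts for every $(g,p,\mathfrak n)$ with prescribed holonomies, masses and fibre radius $s$, provided that $s^2(|p|+|\mathfrak n|)$ is small. The scalar manifold need not be symmetric. A scaling symmetry trades a small circle for small fluxes and small NUT charge. In the limit the equations can be integrated for any prepotential, and the map from bolt data to boundary data is invertible. We show that the limiting solution can be deformed on the whole radial half-line, including both ends.

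Sec. 3 concerns the refinement by angular momentum, the second subject of [4]. There the same integration gives exact solutions without a topological twist. We do not treat the rotating twisted index, and we do not decide which saddle dominates the path integral.

## 2 Bolts with $\mathcal M_{g,p}$ boundary

### 2.1 The symplectic formulation

We use Euclidean $\mathcal N=2$ supergravity with $n$ vector multiplets and real Fayet–Iliopoulos parameters $\zeta_I$, in the conventions of [8]. The prepotential is $-if$. The function $f$ is holomorphic and homogeneous of degree two on a complex cone in $\mathbb C^{n+1}$, and real at real points. We assume a supersymmetric AdS$_4$ vacuum of unit radius, that is, a real $X_*$ with

$$
2\,\partial f(X_*)=\zeta,\qquad \zeta\cdot X_*=2,\qquad \det\partial^2f(X_*)\ne0 .
$$

Let $\langle(x_1,y_1),(x_2,y_2)\rangle=y_1\cdot x_2-x_1\cdot y_2$ and $G=(0,\zeta)$. For two points $C,\tilde C$ of the cone, define

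$$
\begin{gathered}
\mathcal C=(C,\partial f(C)),\qquad \tilde{\mathcal C}=(\tilde C,-\partial f(\tilde C)),\qquad R=\mathcal C-\tilde{\mathcal C},\qquad J=\mathcal C+\tilde{\mathcal C},\\
h(C,\tilde C)=\langle\mathcal C,\tilde{\mathcal C}\rangle,\qquad H=\partial^2f(C)+\partial^2f(\tilde C).
\end{gathered}\tag{2.1}
$$

The independent Euclidean scalars $z,\tilde z$ are the rays of $C,\tilde C$, and the Kähler potential is $-\log h$. We call the pair *regular* if $h\ne0$ and $\det H\neq0$. Near a regular pair, $R$ determines $(C,\tilde C)$ holomorphically. The vacuum pair $(X_*,X_*)$ has $R=G$ and $h=2$.

At a regular pair, the vectors $Tw=(w,\partial^2f(C)w)$ and $\tilde Tw=(w,-\partial^2f(\tilde C)w)$ fill two complementary Lagrangian subspaces. Define an involution $S$ by

$$
S\,Tw=-Tw+\frac2h\langle Tw,\tilde{\mathcal C}\rangle\,\mathcal C,\qquad S\,\tilde Tw=\tilde Tw-\frac2h\langle\mathcal C,\tilde Tw\rangle\,\tilde{\mathcal C}. \tag{2.2}
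$$

It depends only on $z,\tilde z$, and satisfies $SR=J$ and $\langle S\,\cdot,\cdot\rangle=-\langle\cdot,S\,\cdot\rangle$. Along any curve of regular pairs, (2.1) and (2.2) give

$$
h'=\langle R',J\rangle,\qquad J'=-SR'+\frac2h\Big(\langle R',\tilde{\mathcal C}\rangle\,\mathcal C+\langle R',\mathcal C\rangle\,\tilde{\mathcal C}\Big). \tag{2.3}
$$

The eigenspaces of $S$ are the graphs of the gauge kinetic matrices $i\mathcal N$ and $i\tilde{\mathcal N}$. If $\mathbb F$ is the vector of field strengths and their duals, the Maxwell equations and Bianchi identities are therefore $d\mathbb F=0$, with $*\mathbb F=S\,\mathbb F$. We use this duality-covariant form throughout. It makes sense at every regular pair, even where $\mathcal N$ has a pole.

Let $\Omega\propto\mathcal C$ and $\tilde\Omega\propto\tilde{\mathcal C}$ satisfy $\langle\Omega,\tilde\Omega\rangle=1$, and put $\mathsf F=\frac i4\mathbb F_{\mu\nu}\gamma^{\mu\nu}$. The Killing spinor equations [8, (2.23)] become

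$$
\begin{gathered}
\Big(\nabla_\mu+\tfrac i2\mathcal A_\mu\gamma_5-\tfrac i4\zeta\cdot A_\mu\Big)\epsilon+\tfrac1{2\sqrt2}\Big(\langle G-\mathsf F,\Omega\rangle\gamma_\mu\epsilon_-+\langle G+\mathsf F,\tilde\Omega\rangle\gamma_\mu\epsilon_+\Big)=0,\\
\sqrt2\,\gamma^\mu\partial_\mu z^i\,\epsilon_-=\mathcal G^{i\tilde\jmath}\langle G-\mathsf F,\nabla_{\tilde\jmath}\tilde\Omega\rangle\epsilon_+,\qquad
\sqrt2\,\gamma^\mu\partial_\mu\tilde z^{\tilde\jmath}\,\epsilon_+=\mathcal G^{i\tilde\jmath}\langle G+\mathsf F,\nabla_i\Omega\rangle\epsilon_- .
\end{gathered}\tag{2.4}
$$

Here $\epsilon_\pm$ are the chiral parts for $\gamma_5=\gamma_{1234}$, $\mathcal A$ is the Kähler connection, and $\mathcal G_{i\tilde\jmath}=-\langle\nabla_i\Omega,\nabla_{\tilde\jmath}\tilde\Omega\rangle$. The second spinor $\tilde\epsilon$ obeys the same equations with the sign of the gauge fields reversed.

### 2.2 BPS equations

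Let $\Sigma$ have constant curvature $\kappa$, and let $da=\mathrm{vol}_\Sigma$. We take

$$
ds^2=\frac{d\rho^2}V+V\theta^2+W\,ds^2_\Sigma,\qquad \theta=d\tau+\nu a,\qquad \mathbb F=\frac{S\Gamma}W\,d\rho\wedge\theta+\Gamma\,\mathrm{vol}_\Sigma . \tag{2.5}
$$

All functions depend on $\rho$ alone. We write $\Gamma=(\Gamma^{\rm m},\Gamma^{\rm e})$ and $A=\Phi\theta+Pa$, with $P$ constant and $\Gamma^{\rm m}=P+\nu\Phi$. The equation $d\mathbb F=0$ reads $\Gamma'=\nu S\Gamma/W$.

Use the frame $e^1=d\rho/\sqrt V$, $e^2=\sqrt V\theta$, with $e^3,e^4$ along $\Sigma$. On $\tau$-independent spinors $\nabla_1=\sqrt V\partial_\rho$, and

$$
\nabla_2=-\frac{V'}{4\sqrt V}\gamma_{12}-\frac{\nu\sqrt V}{4W}\gamma_{34},\qquad \nabla_\mu=\frac{\hat\nabla_\mu}{\sqrt W}+\frac{\sqrt V}{4W}\gamma_\mu\gamma_1(W'+\nu\gamma_5)\quad(\mu=3,4),
$$

where $\hat\nabla$ is the spin connection of $\Sigma$. Take $\eta$ independent of $\rho$ and $\tau$, with $\gamma_5\eta=\eta$ and $\gamma_{34}\eta=i\eta$, and set

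$$
\epsilon=(\tilde\alpha-\alpha\gamma_1)\eta,\qquad \mathcal C=\alpha^2\Omega,\qquad \tilde{\mathcal C}=\tilde\alpha^2\tilde\Omega,\qquad V=h/2 . \tag{2.6}
$$

With $Y=G-S\Gamma/W$, the radial gravitino equation and the gaugino equations are

$$
\begin{aligned}
2\sqrt2\,(\partial_1+\tfrac i2\mathcal A_1)\tilde\alpha&=\alpha\langle Y,\Omega\rangle, &\sqrt2\,\alpha\,\partial_1z^i&=-\tilde\alpha\,\mathcal G^{i\tilde\jmath}\langle Y,\nabla_{\tilde\jmath}\tilde\Omega\rangle,\\
2\sqrt2\,(\partial_1-\tfrac i2\mathcal A_1)\alpha&=\tilde\alpha\langle Y,\tilde\Omega\rangle, &\sqrt2\,\tilde\alpha\,\partial_1\tilde z^{\tilde\jmath}&=-\alpha\,\mathcal G^{i\tilde\jmath}\langle Y,\nabla_i\Omega\rangle .
\end{aligned}
$$

These are the components of $R'=Y$ in the basis $\Omega,\tilde\Omega,\nabla_i\Omega,\nabla_{\tilde\jmath}\tilde\Omega$. The gravitino equation along $e^2$ gives $2V'=\langle Y,J\rangle$, which follows from (2.3), and

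$$
\nu V/W+\zeta\cdot\Phi=-\tfrac12\langle Y,R\rangle . \tag{2.7}
$$

Along $\Sigma$ it gives

$$
\big(\hat\nabla_\mu-\tfrac i4\,\zeta\cdot P\,a_\mu\big)\epsilon+\frac{\gamma_\mu\big(D_+\tilde\alpha\gamma_1-D_-\alpha\big)\eta}{4\sqrt{VW}}=0, \tag{2.8}
$$

where

$$
D_+=V(W'+\nu)-\langle WG-\Gamma,\mathcal C\rangle,\qquad D_-=V(W'-\nu)-\langle WG+\Gamma,\tilde{\mathcal C}\rangle .
$$

We therefore impose the flow equations

$$
R'=G-\frac{S\Gamma}W,\qquad \Gamma'=\nu\frac{S\Gamma}W,\qquad D_+=D_-=0, \tag{2.9}
$$

together with $\Phi=\tilde C-C$ and the twist $\zeta\cdot P=2\kappa$. Then (2.7) follows from $D_+=D_-$. The connection in (2.8) vanishes in a suitable gauge, so a constant $\eta$ solves it. The spinor $\tilde\epsilon$ is obtained from the opposite projection. Equations (2.9) are a Euclidean version of those in [13].

Given $d\mathbb F=0$, the Killing spinor identities [15] imply the scalar equations and $E_{\mu\nu}\gamma^\nu\epsilon=0$, where $E_{\mu\nu}=0$ is the Einstein equation. These identities are algebraic and hold for complex fields. For (2.5), $E_{\mu\nu}$ is diagonal in our frame, so it vanishes. Thus all field equations hold.

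The system (2.9) contains one constraint, and this constraint propagates. Assume all of (2.9) except $D_+=0$. Then

$$
-D_+=W\langle G,R\rangle-\langle\Gamma,J\rangle-2\nu V. \tag{2.10}
$$

Differentiate using (2.3). The terms in $\langle G,S\Gamma\rangle$ and in $V'$ cancel, leaving

$$
-D_+'=(W'-\nu)\langle G,\mathcal C\rangle-(W'+\nu)\langle G,\tilde{\mathcal C}\rangle-\frac{\langle G,\tilde{\mathcal C}\rangle\langle\Gamma,\mathcal C\rangle+\langle G,\mathcal C\rangle\langle\Gamma,\tilde{\mathcal C}\rangle}V .
$$

Eliminating $W'\pm\nu$ through the definitions of $D_\pm$ gives

$$
D_+'=\frac{\zeta\cdot\tilde C}V\,D_+ . \tag{2.11}
$$

Finally, (2.9) does not contain $\kappa$, and is invariant under

$$
(W,\Gamma,\nu)\to(\Lambda W,\Lambda\Gamma,\Lambda\nu). \tag{2.12}
$$

### 2.3 Solution near the bolt

At the bolt $\tilde C$ vanishes while its ray stays finite. Write $\tilde C=\lambda v$ with $\zeta\cdot v=1$, so that $V=\lambda h(C,v)/2$. In place of $\Gamma^{\rm e}$ we use

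$$
\Theta=W\zeta-\Gamma^{\rm e}+\partial^2f(C)\,\Gamma^{\rm m},\qquad \Theta\cdot w=\langle WG-\Gamma,Tw\rangle .
$$

**Lemma.** *Let $(u,v_0)$ be a regular pair with $\zeta\cdot u=\zeta\cdot v_0=1$. Let $W_0\ne0$, and let $\nu,\mathfrak n$ be arbitrary. Near $\rho=0$, equations (2.9) have a unique solution with initial values*

$$
C=2u,\qquad\lambda=0,\qquad v=v_0,\qquad W=W_0,\qquad\Gamma^{\rm m}=-2\mathfrak n,\qquad\Theta=0 . \tag{2.13}
$$

*It is jointly holomorphic in $\rho$ and the data, it is real for real data, and $V=2\rho+O(\rho^2)$.*

*Proof.* Pair $R'=Y$ with $Tw$. Using $\langle R',Tw\rangle=w\cdot H\tilde C'$, $\langle Tw,\tilde{\mathcal C}\rangle=w\cdot H\tilde C$ and (2.2), we get

$$
W\tilde C'=H^{-1}\Theta+\frac{2\langle\Gamma,\mathcal C\rangle}{h(C,v)}\,v . \tag{2.14}
$$

The matrices $H$ and $S$ do not depend on $\lambda$. Hence $\lambda'=\zeta\cdot\tilde C'$ is a holomorphic function of $U=(C,\lambda,v,W,\Gamma^{\rm m},\Theta)$, also at $\lambda=0$. The same holds for $C'$, since $C'-\tilde C'$ is the upper part of $Y$, and for $\Gamma'$. It holds for $W'$, because $D_-=0$ reads

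$$
W'=\nu+2\,\big\langle WG+\Gamma,(v,-\partial f(v))\big\rangle/h(C,v).
$$

It therefore holds for $\Theta'$. The only singular equation is the remaining part of (2.14),

$$
Wv'=H^{-1}\frac\Theta\lambda-\Big(\zeta\cdot H^{-1}\frac\Theta\lambda\Big)v .
$$

Write $\Theta'=F_\Theta(U)$ and $\lambda'=F_\lambda(U)$. At the initial point $U_0$ we have $\langle\Gamma,\mathcal C\rangle=2W_0$, so $F_\lambda(U_0)=2/h(u,v_0)\neq0$. This also gives $V'(0)=2$. Since $\Theta$ and $\lambda$ vanish at $\rho=0$,

$$
\frac\Theta\lambda(\rho)=\frac{\int_0^1F_\Theta(U(t\rho))\,dt}{\int_0^1F_\lambda(U(t\rho))\,dt}.
$$

After this substitution the problem has the form $U=U_0+\int_0^\rho\mathcal F[U]$. Consider a small sup-norm ball about $U_0$ in the bounded holomorphic functions on $|\rho|<\rho_1$. On this ball the denominator stays away from zero. So $\mathcal F$ is bounded and Lipschitz, with constants independent of $\rho_1$.

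For small $\rho_1$ the integral map is thus a contraction, locally uniformly in the data. Its fixed point is holomorphic in the data and real for real data. The same estimate for continuous functions on $[0,\rho_1]$ gives uniqueness.

It remains to check $D_+=0$. We have $D_+=V(W'+\nu)-\Theta\cdot C$, which vanishes at $\rho=0$. The coefficient in (2.11) equals $2/h(C,v)$ and is regular, so $D_+\equiv0$. ∎

For the global structure, give $\Sigma_g$ area $2\pi$, so that $\kappa=2-2g$. Take $\tau\sim\tau+2\pi$ and $\nu=p$. With $\rho=r^2/2$, the first two terms of the metric approach $dr^2+r^2\theta^2$, and all corrections are series in $r^2$. The metric and scalars therefore extend smoothly over the zero section of $\mathcal O(-p)\to\Sigma_g$.

The gauge transformation $A\to A+2u\,d\tau$ gives the regular potential

$$
A=(2u-C+\tilde C)\,\theta-2\mathfrak n\,a,\qquad \mathfrak n=-\frac1{4\pi}\int_{\Sigma_g}F . \tag{2.15}
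$$

It multiplies $\epsilon$ by $e^{i\tau/2}$. In a Cartesian frame on the fibre, the two components of $\epsilon$ are then $-\alpha$ and $\tilde\alpha e^{i\tau}$. Both are smooth, since $\alpha$ and $\tilde\alpha/r$ are series in $r^2$. Finally $P=2pu-2\mathfrak n$, so the twist condition is

$$
\zeta\cdot\mathfrak n=p+2(g-1). \tag{2.16}
$$

### 2.4 Solution near the boundary

Put $\chi=1/\rho$, $\Psi=R-\rho G$ and $B=W/V$. By (2.9), $\Gamma+\nu\Psi$ is constant. Combining $D_++D_-=0$ with $2V'=\langle Y,J\rangle$ gives $B'=-\langle\Gamma,R\rangle/V^2$.

Near the vacuum ray, $S$ and $V$ are holomorphic functions of $R$, homogeneous of degrees zero and two. So $S$ and $\hat V=\chi^2V$ are holomorphic functions of $G+\chi\Psi$, with $\hat V=1$ at $\chi=0$. The flow implies

$$
\frac{d\Psi}{d\chi}=\frac{S\Gamma}{B\hat V},\qquad \frac{dB}{d\chi}=\frac{\chi\,\langle\Gamma,G+\chi\Psi\rangle}{\hat V^2}. \tag{2.17}
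$$

Thus the conformal boundary $\chi=0$ is an ordinary point of the equations, for every prepotential.

A solution that reaches $\chi=0$ with $B=s^{-2}$ is asymptotically locally AdS$_4$, and $\chi^2ds^2$ is analytic there. The difference $C-\tilde C$ has a limit $x_\infty$, and (2.10) gives $\zeta\cdot x_\infty=2\nu s^2$. Define

$$
m=\tfrac12\big(x_\infty-\nu s^2X_*\big),\qquad\Delta=u-m,
$$

so that $\zeta\cdot m=0$ and $\zeta\cdot\Delta=1$. For $\nu=p$ the boundary data are

$$
ds_3^2=s^2\theta^2+ds^2_\Sigma,\qquad A=(2\Delta-ps^2X_*)\,\theta-2\mathfrak n\,a,\qquad z-\tilde z=\frac{2\,dz_{X_*}(m)}\rho+O(\rho^{-2}). \tag{2.18}
$$

The term $ps^2X_*$ is already present in minimal supergravity. The vector $\Delta$ gives the holonomies, and $m$ gives the mass sources. As in [7, 10], physical real masses correspond to imaginary $m$.

### 2.5 An explicit family and the planar soliton

For a regular pair $(u,\tilde u)$, let $(X,\tilde X)(\rho)$ be the curve starting at $(u,\tilde u)$ that solves the stabilization equations [16]

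$$
X-\tilde X=u-\tilde u,\qquad\partial f(X)+\partial f(\tilde X)=\partial f(u)+\partial f(\tilde u)+\rho\,\zeta . \tag{2.19}
$$

We call the pair *complete* if this curve stays regular for all $\rho\ge0$ and $(X,\tilde X)/\rho\to(X_*,X_*)$.

Denote the quantities (2.1) for $(X,\tilde X)$ by $\mathcal X,\tilde{\mathcal X},R_X,J_X,h_X$. Then $R_X'=G$. For a constant $\ell$, set

$$
\begin{gathered}
W=\tfrac12h_X,\qquad\nu=\tfrac12\zeta\cdot(\tilde u-u),\qquad Q=W(0)+\ell\rho,\qquad q=Q/W,\\
C=(1+q)X,\qquad\tilde C=(1-q)\tilde X,\qquad V=(1-q^2)W,\qquad\Gamma=QG-\ell R_X-\nu qJ_X .
\end{gathered}\tag{2.20}
$$

From (2.3),

$$
W'=\zeta\cdot X+\nu=\zeta\cdot\tilde X-\nu,\qquad (J_X/W)'=-SG/W+\nu R_X/W^2 .
$$

Hence $(qJ_X)'=-S\Gamma/W$. Since $R=R_X+qJ_X$, the first two equations in (2.9) hold. Moreover,

$$
\langle\Gamma,\mathcal X\rangle=W(q\,\zeta\cdot X-2\ell+2\nu q),\qquad\langle\Gamma,\tilde{\mathcal X}\rangle=W(q\,\zeta\cdot\tilde X-2\ell-2\nu q),
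$$

and these give

$$
D_\pm=\pm2W(1\pm q)(\nu-\ell),\qquad \langle R',R\rangle=-2\nu(1-q^2)+4(qW'-\ell). \tag{2.21}
$$

The general case is used in Sec. 3. Here we take $\zeta\cdot u=\zeta\cdot\tilde u=1$ and $\ell=0$. Then $\nu=0$, and (2.20) solves all of (2.9). It is the solution of the Lemma with $\nu=0$, $\mathfrak n=0$, $v_0=\tilde u$ and $W_0=h(u,\tilde u)/2$. We call it the *soliton*. For $\tilde u=u$ it is a planar Euclidean version of the electric solutions of [17], and in the STU model a continuation of the solitons of [18].

If the pair is complete and $h_X(\rho)\neq\pm h_X(0)$ for $\rho>0$, the soliton is nonsingular. Since $q=O(\rho^{-2})$, its boundary data are

$$
s=1,\qquad\Delta=\tfrac12(u+\tilde u),\qquad m=\tfrac12(u-\tilde u). \tag{2.22}
$$

These two conditions on $(u,\tilde u)$ are open. Near $\rho=0$ this follows from $h_X'(0)=2$, on compact intervals from continuity, and near infinity from the invertibility of $R$ at the vacuum. They hold at $u=\tilde u=X_*/2$. Let $\mathcal U$ be the connected component of that point among the complex pairs with $\zeta\cdot u=\zeta\cdot\tilde u=1$ that satisfy them.

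Membership in $\mathcal U$ is decided by the algebraic equations (2.19) alone. Suppose, for example, that $\partial f$ maps a real cone containing $X_*$, on which $f>0$ and $\zeta\cdot X>0$, diffeomorphically onto a convex cone. For normalized $u$ in this cone, $X=\tilde X=(\partial f)^{-1}(\partial f(u)+\rho\zeta/2)$ exists for all $\rho\geq 0$, and $h_X$ increases. So $(u,u)\in\mathcal U$. This covers every $f\propto\prod_I(X^I)^{a_I}$ with positive exponents summing to two and $\zeta_I>0$.

### 2.6 Full-flow solution

**Theorem 1.** *For every compact $K\subset\mathcal U$ there is $c>0$ with the following property. Let $g\ge0$ and $p$ be integers, and let the real vector $\mathfrak n$ satisfy (2.16). Let $(\Delta+m,\Delta-m)\in K$, and let $s>0$ satisfy*

$$
s^2\big(|p|+|\mathfrak n|\big)<c. \tag{2.23}
$$

*Then there is a smooth, supersymmetric, asymptotically locally AdS$_4$ solution on $\mathcal O(-p)\to\Sigma_g$, with flux $\mathfrak n$ and boundary data (2.18). It depends holomorphically on $\Delta$, $m$ and $s^2$. For real $\Delta,m$ all bosonic fields are real and the metric is Riemannian. Its renormalized action is*

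$$
I=\frac\pi{G_4}\big(p\,f(u)-\mathfrak n\cdot\partial f(u)\big),\qquad u=\Delta+m . \tag{2.24}
$$

*Proof.* Put $\tilde u=\Delta-m$. By (2.12) with $\Lambda=s^2$, it suffices to solve (2.9) with NUT parameter and flux

$$
\delta=(s^2p,\ s^2\mathfrak n),
$$

with the given $m$, and with $B\to1$ at infinity. We treat $\delta$ as a free complex parameter.

Consider the solutions of the Lemma with data $(u,v_0,W_0,\delta)$ near the soliton values $(u,\tilde u,h(u,\tilde u)/2,0)$. They exist on a common interval $[0,\rho_1]$ and depend holomorphically on the data.

Choose $\rho_2$ so that the soliton lies in the domain of (2.17) for $\rho\ge\rho_2$. On $[\rho_1,\rho_2]$ the evolution equations are nonsingular along the soliton. Nearby solutions therefore extend to $\rho_2$, with $D_+=0$ by (2.11).

On the compact interval $0\le\chi\le1/\rho_2$, the system (2.17) is also nonsingular along the soliton. Its nearby solutions reach $\chi=0$ with $B\hat V\neq0$. The solution of (2.9) satisfies (2.17) for as long as it exists, so it extends to all $\rho$. We now have a holomorphic family of solutions on $[0,\infty]$, with $W\ne0$ everywhere and $V\neq0$ for $\rho>0$.

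The boundary values $(m,B_\infty)$ are holomorphic functions of $(u,v_0,W_0,\delta)$. At $\delta=0$ the solutions are rescaled solitons, by uniqueness in the Lemma. From (2.22),

$$
m=\tfrac12(u-v_0),\qquad B_\infty=\frac{2W_0}{h(u,v_0)}\qquad(\delta=0).
$$

The Jacobian with respect to $(v_0,W_0)$ is triangular and invertible. For small $\delta$, the implicit function theorem gives unique nearby $(v_0,W_0)$ with the prescribed $m$ and $B_\infty=1$, holomorphic in $(u,\tilde u,\delta)$. Compactness of $K$ gives a uniform $c$, and local uniqueness makes the solutions agree on overlaps.

Now undo the scaling. Smoothness and supersymmetry follow from Secs. 2.2 and 2.3, using (2.16). For real data, uniqueness makes the solution real. Then $V>0$ for $\rho>0$, because $V'(0)=2$ and $V$ has no further zeros. Also $W>0$, because it has no zeros and $W/V\to s^{-2}$.

For the action we use the fixed point formula of [7, eq. (1)] and [8]. It applies to real supersymmetric solutions whose bilinear Killing vector $\xi$ has no zeros on the boundary, with supersymmetric counterterms and Legendre transform. It gives $I$ as $\pi/G_4$ times a sum over the zeros of $\xi$, with the following terms.

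- A bolt of negative chirality, with normal bundle $\mathcal O(-p)$ and flux obeying (2.16), contributes $pf-\mathfrak n\cdot\partial f$, evaluated at $C/\zeta\cdot C$.
- An isolated zero with weights $b_1,b_2$ and negative chirality contributes $(b_1+b_2)^2f(C/\zeta\cdot C)/(b_1b_2)$.
- An isolated zero of positive chirality contributes $-(b_1-b_2)^2f(\tilde C/\zeta\cdot\tilde C)/(b_1b_2)$.

For (2.6), $\xi\propto\partial_\tau$. This gives (2.24) for real data near the vacuum. The fields have convergent expansions at both ends, with coefficients holomorphic in the data. Hence the finite parts of the bulk integral and of the local boundary terms are holomorphic too. Since $\mathcal U$ is connected, (2.24) holds throughout. ∎

The theorem with $-p$ in place of $p$, followed by reversal of the fibre, gives a second branch of fillings of $\mathcal M_{g,p}$. At $u=X_*/2$ the two actions are $\pi(4(1-g)\mp p)/8G_4$, those of the Bolt$_\pm$ of [3–5].

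A bound of the form (2.23) cannot be dropped for solutions of (2.9). Take minimal supergravity, $f=2X^2$ and $\zeta=4$, with $g=1$. In our coordinates the Bolts of [3] are

$$
C=\frac{\rho^2+\beta(\rho+\frac12)}{2\rho+\beta},\qquad\tilde C=\frac{\rho(\rho+1)}{2\rho+1},\qquad W=\frac{(2\rho+1)(2\rho+\beta)}{4s^2},\qquad\beta=1+2ps^2 .
$$

Here $W_0=1/(4s^2)+p/2$. For $p<0$, the range $0<s^2|p|<1/2$ already gives every $W_0>0$. By the Lemma there are no further Riemannian Bolts on this branch.

### 2.7 Comparison with the dual field theory

The STU model has $f=2\sqrt{X^0X^1X^2X^3}$ and $\zeta_I=1$. We parametrize its cone by

$$
X=\mu\,(t_1t_2t_3,\,t_1,\,t_2,\,t_3),\qquad\partial f=\mu\,(1,\,t_2t_3,\,t_1t_3,\,t_1t_2),\qquad\operatorname{Re}t_i>0 .
$$

Then $h=\mu\tilde\mu\prod_i(t_i+\tilde t_i)$, and the Kähler metric is $\operatorname{diag}(t_i+\tilde t_i)^{-2}$. All such pairs are therefore regular.

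**Proposition.** *In the STU model, $\mathcal U$ contains the following pairs with $\sum_Iu^I=\sum_I\tilde u^I=1$:*

1. *all real pairs with $u^I>0$ and $\tilde u^I>0$;*
2. *all pairs $(u,\bar u)$ with $\operatorname{Re}t_i(u)>0$.*

*Proof.* Write $R_X=(x,y)$. Along (2.19), $x$ is constant and $y_I=y_I(0)+\rho$. Direct substitution gives

$$
\begin{aligned}
\mathsf a_1&:=y_0y_1-x^2x^3=h_X/(t_1+\tilde t_1),\\
\mathsf b_1&:=x^0y_0+x^1y_1-x^2y_2-x^3y_3=(t_1-\tilde t_1)\,\mathsf a_1,\\
\mathsf c_1&:=y_2y_3-x^0x^1=t_1\tilde t_1\,\mathsf a_1,
\end{aligned}
$$

and similarly for cyclic permutations of $1,2,3$. Hence

$$
h_X^2=\mathsf b_i^2+4\mathsf a_i\mathsf c_i,\qquad t_i=\frac{h_X+\mathsf b_i}{2\mathsf a_i},\qquad\tilde t_i=\frac{h_X-\mathsf b_i}{2\mathsf a_i}. \tag{2.25}
$$

The $\mathsf a_i$ and $\mathsf c_i$ are monic quadratics in $\rho$, and the $\mathsf b_i$ are at most linear. Consider the maximal interval on which the curve stays in the cone.

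In case 1, all $y_I$ are positive, so $\mathsf a_i$ and $\mathsf c_i$ are positive and increasing. Also $h_X'=\zeta\cdot(X+\tilde X)>0$. On bounded intervals, (2.25) keeps $t_i,\tilde t_i$ in a compact subset of $(0,\infty)$. The relations $\mu+\tilde\mu=y_0$ and $\mu\tilde\mu=h_X/\prod_i(t_i+\tilde t_i)$ do the same for $\mu,\tilde\mu$.

In case 2, $\tilde X=\bar X$ along the curve, and $\zeta\cdot X=\zeta\cdot\tilde X$ is real. It cannot vanish, because

$$
2\,\zeta\cdot X=\mu\Big(\prod_i(1+t_i)-\prod_i(1-t_i)\Big),\qquad|1-t_i|<|1+t_i| .
$$

So $h_X$ is again positive and increasing. Now $\mathsf b_i$ is imaginary, so $4\mathsf a_i\mathsf c_i\ge h_X(0)^2$. On bounded intervals $\mathsf a_i$ is thus bounded below by a positive constant. By (2.25), $t_i$ stays in a compact subset of the right half-plane, and $|\mu|$ is bounded above and below.

In both cases the curve exists for all $\rho\geq0$, and $h_X(\rho)>h_X(0)>0$ for $\rho>0$. At infinity (2.25) gives $t_i,\tilde t_i\to1$. The expressions for $y_0$ and $x^1$ then give $\mu/\rho,\ \tilde\mu/\rho\to1/2$, which is the vacuum. Both families of pairs are connected and contain $u^I=\tilde u^I=1/4$. ∎

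Thus, for every $(g,p,\mathfrak n)$ obeying (2.16) and all sufficiently small $s$, real STU Bolts exist whenever

$$
\Delta^I>|m^I|,\qquad I=0,\dots,3 .
$$

Already $m=0$ covers the whole open simplex of $u$ in (1.1). For physical masses, $m$ is imaginary and the Bolts are in general complex. They exist whenever $\Delta^I>0$ and

$$
|\arg u^0+\arg u^1-\arg u^2-\arg u^3|<\pi,
$$

together with the two conditions obtained by permuting $1,2,3$ cyclically.

With $\pi/2G_4=\pi\sqrt{2k}\,N^{3/2}/3$, the action (2.24) satisfies $-I=\log Z$, with $\log Z$ given by (1.1). For $k=1$, flux quantization for the $S^7$ uplift requires $\mathfrak n^I\in\mathbb Z$ [7]. This is compatible with (2.16) for every $(g,p)$, so the congruence modulo 4 in [3, 4] only restricts Bolts with equal fluxes. For $p=0$, the theorem proves the existence of the black saddles of [10] at small $s$, for every genus and flux and for all the holonomies and masses above.

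## 3 Bolts refined by angular momentum

We now show that (2.20) is also supersymmetric for $\ell\ne\nu$, with a Killing vector that rotates the base. Special cases of the local solution are the 1/2-BPS Bolts of the minimal theory [5] and the electric solutions of [17]. Related half-supersymmetric geometries appear in [19]. Sections that vary linearly along $G$ were used for rotating attractors in [20].

### 3.1 Killing spinors

Take the metric, scalars and field strengths defined by (2.5) and (2.20), with

$$
\kappa=\nu^2-\ell^2,\qquad\Phi=\ell X_*-q(X+\tilde X).
$$

Then $\zeta\cdot\Phi=-2(qW'-\ell)$ and $\zeta\cdot P=0$. Equation (2.7) holds by (2.21).

Reversing the projection on $\gamma_{34}$ in Sec. 2.2 reverses the signs of $\Gamma$ and $\Phi$. In (2.20) this amounts to $(q,\ell)\to(-q,-\ell)$. We therefore take

$$
\epsilon=\sum_\pm(\tilde\alpha_\pm-\alpha_\pm\gamma_1)\eta_\pm,\qquad\alpha_\pm^2\Omega=(1\pm q)\mathcal X,\qquad\tilde\alpha_\pm^2\tilde\Omega=(1\mp q)\tilde{\mathcal X},
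$$

where the $\eta_\pm$ depend only on $\Sigma$, have positive chirality, and satisfy $\gamma_{34}\eta_\pm=\pm i\eta_\pm$.

Each term separately solves the gaugino equations and the gravitino equations along $e^1,e^2$. By (2.8) and (2.21), the equation along $\Sigma$ reduces to

$$
\hat\nabla_\mu\eta_\mp=-\tfrac12(\nu\mp\ell)\,\gamma_\mu\gamma_1\eta_\pm,\qquad\mu=3,4. \tag{3.1}
$$

Its integrability condition is $\kappa=\nu^2-\ell^2$. For $\kappa\neq0$ it is the Killing spinor equation of the sphere, up to a constant rescaling of $\eta_\pm$. It then has two independent solutions, and each of $\eta_\pm$ has exactly one zero. The Maxwell equations were checked in Sec. 2.5, so all field equations hold as before.

### 3.2 Full solution and its action

Put $b=\zeta\cdot u-1$ and $\tilde b=\zeta\cdot\tilde u-1$, so that $\nu=(\tilde b-b)/2$. Since $V'(0)=2(W'(0)-\ell)$, the smoothness condition $V'(0)=2$ fixes

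$$
\ell=\tfrac12(b+\tilde b),\qquad\kappa=-b\tilde b .
$$

As in Sec. 2.5, the complete pairs with $Q\neq\pm W$ for $\rho>0$ form an open set. Let $\mathcal U'$ be its connected component containing $\mathcal U$.

**Theorem 2.** *Let $(u,\tilde u)\in\mathcal U'$, with $b\tilde b\ne0$ and $p=1/\tilde b-1/b\in\mathbb Z$. Then (2.20), with $ds^2_\Sigma=d\Omega_2^2/\kappa$, is a smooth, asymptotically locally AdS$_4$, 1/2-BPS solution on $\mathcal O(-p)\to S^2$. It is real and Riemannian if $u,\tilde u$ are real and $b\tilde b<0$. Its flux and action are*

$$
\mathfrak n=\frac{\tilde u}{\tilde b}-\frac ub,\qquad I=\frac\pi{G_4}\Big(\frac{f(u)}b+\frac{f(\tilde u)}{\tilde b}\Big). \tag{3.2}
$$

*Proof.* We have $V'(0)=2$ and $\zeta\cdot\Phi(0)=-2$. Smoothness of the fields, and of both terms in $\epsilon$, follows as in Sec. 2.3. Completeness gives the asymptotics. The base has area $4\pi/\kappa$, so the degree is $2\nu/\kappa=p$. The flux is $-\Gamma^{\rm m}(0)/\kappa=(\tilde bu-b\tilde u)/\kappa$, as stated.

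In the real case, the bilinear $\xi_\mu=-i\epsilon^\dagger\gamma_\mu\gamma_5\epsilon$ is

$$
\xi\propto\big(|\eta_+|^2-|\eta_-|^2\big)\partial_\tau+2\sum_{\mu=3,4}\operatorname{Im}\big(\eta_+^\dagger\gamma_\mu\gamma_1\eta_-\big)\,\hat e_\mu,
$$

where $\hat e_\mu$ is the horizontal lift of the frame of $\Sigma$. It vanishes only at the two points of the bolt where $\eta_-=0$ or $\eta_+=0$. Linearizing with (3.1), the first has negative chirality and weights $(1,b)$. The second has positive chirality and weights $(-1,\tilde b)$. The fixed point formula quoted in Sec. 2.6 gives (3.2).

For the complex case, note that $\kappa I/4\pi$ is the action per unit area of the base. It is defined and holomorphic on all of $\mathcal U'$, whether or not $p$ is an integer. Near the vacuum, fix a real $u$ with small $b>0$ and a real ray for $\tilde u$. The values $\tilde b=b/(1+pb)$, for integers $p\to-\infty$, give real solutions and accumulate at zero. The identity theorem, first in $\tilde b$ and then in the other variables, extends the formula for $\kappa I$ to $\mathcal U'$. ∎

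For $p=0$, set $b=\tilde b=\omega/2\pi i$ with $\omega>0$. The boundary is the product of a round $S^2$ and a circle whose length is $\omega$ times the radius of the sphere. This is the background of the generalized superconformal index. Writing $u=\Delta-b\mathfrak n/2$ and $\tilde u=\Delta+b\mathfrak n/2$, we obtain

$$
I=\frac{\pi}{G_4\,b}\Big[f\big(\Delta-\tfrac b2\mathfrak n\big)+f\big(\Delta+\tfrac b2\mathfrak n\big)\Big],\qquad\zeta\cdot\Delta=1+b,\qquad\zeta\cdot\mathfrak n=0 .
$$

This is the gluing formula proposed in [21], and derived in [8] under the assumption that the saddles exist. At $\mathfrak n=0$ it is the prepotential term in the entropy function of [4, 22]. Since $\mathcal U'$ is an open neighbourhood of $\mathcal U$, Theorem 2 realizes it by an explicit complex saddle in every flux sector, for all sufficiently small $\omega$. In the STU model, $\Delta/(1+b)$ may be any point of the open simplex.
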